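\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Extremal representatives of complexified K\"ahler classes with small $B$-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

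\begin{abstract}
We give a short proof of the existence theorem of Scarpa and Stoppa for extremal metrics with $B$-field on uniformly $K$-stable toric manifolds. The range of coupling constants in that theorem is unbounded, but after a rescaling it is covered by one application of the implicit function theorem at the constant scalar curvature metric. The argument holds in every dimension, and for every K\"ahler class containing an extremal metric.
\end{abstract}

\section{Motivation and results}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$. We consider complexified K\"ahler forms $\omega^{\C} = \ii\omega + B$, with $\omega$ K\"ahler and $B$ a closed real $(1,1)$-form. In order to select a representative of the class $[\omega^{\C}]$, as one needs to do in mirror symmetry, Scarpa and Stoppa \cite{ScarpaStoppa} proposed the following equation.

\begin{definition}
Write $s(\omega) = \Lambda_\omega\Ric(\omega)$, and let $\mathfrak{h}_0(\omega)$ be the space of real functions $\xi$ for which $\nabla^{1,0}_\omega\xi$ is holomorphic. The \emph{extremal scalar curvature equation with $B$-field}, with coupling constant $\gamma\in\C$, is
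\begin{equation}\label{extrEq}
s(\omega) + \gamma\,\frac{(\omega^{\C})^n}{\omega^n} = \xi \in \mathfrak{h}_0(\omega).
\end{equation}
\end{definition}

Only $|\gamma|$ is a free parameter. As in \cite{ScarpaStoppa}, the phase of $\gamma$ is fixed by
\begin{equation}\label{phase}
(-\ii)^n\bar\gamma = -|\gamma|e^{-\ii\hat\theta}, \qquad \int_X(\omega+\ii B)^n \in e^{\ii\hat\theta}\,\R_{>0}.
\end{equation}
Conjugating \eqref{extrEq}, we see that it is enough to solve
\begin{equation}\label{system}
\Imm Z = 0, \qquad s(\omega) - |\gamma|\Rea Z \in \mathfrak{h}_0(\omega), \qquad\text{where } Z = e^{-\ii\hat\theta}\,\frac{(\omega+\ii B)^n}{\omega^n}.
\end{equation}
The first condition is the deformed Hermitian Yang-Mills (dHYM) equation. Its coupling to the scalar curvature goes back to Schlitzer and Stoppa \cite{SchlitzerStoppa}; see \cite{Scarpa} for a variational description and for uniqueness results.

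\subsection{Uniform $K$-stability}

Suppose $(X,[\omega])$ is toric, with moment polytope $P$. Let $d\mu$ be the Lebesgue measure and $d\sigma$ the boundary measure of \cite{Donaldson}, and set
\[
\mathcal{L}(f) = \int_{\del P} f\,d\sigma - \frac{\operatorname{vol}(\del P,d\sigma)}{\operatorname{vol}(P,d\mu)}\int_P f\,d\mu .
\]
Fix an interior point $p_0$. The pair $(X,[\omega])$ is \emph{uniformly $K$-stable with constant $\lambda\in(0,1)$} if $\mathcal{L}$ vanishes on affine functions, and $\mathcal{L}(f)\geq\lambda\int_{\del P}f\,d\sigma$ for every convex $f\in C^0(P)\cap C^\infty(P^\circ)$ with $f\geq f(p_0)=0$. This hypothesis enters our argument only through the following result.

\begin{thm}[Chen-Cheng \cite{ChenCheng}; see {\cite[Theorem 1.1]{Legendre}} for this formulation]\label{CCThm}
If a toric pair $(X,[\omega])$ is uniformly $K$-stable, then $[\omega]$ contains a torus-invariant constant scalar curvature K\"ahler (cscK) metric.
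\end{thm}

\subsection{Existence results}

Fix any norm on $H^{1,1}(X,\R)$, for instance the one induced by a metric in $[\omega]$, and let $\hat s$ be the average scalar curvature. For $n\leq 3$, the following is the main existence theorem of Scarpa and Stoppa \cite[Theorem 1.11]{ScarpaStoppa}.

\begin{thm}\label{MainThm}
Let $(X,[\omega])$ be toric, of any dimension, and uniformly $K$-stable with constant $\lambda$. Fix $\kappa>0$, and $\delta>0$ such that the ball of radius $\delta$ around $[\omega]$ lies in the K\"ahler cone. Let $\mathcal{B}_\epsilon$ be the open ball of radius $\kappa\epsilon\delta$ around $\kappa\epsilon[\omega]$, which then consists of K\"ahler classes. If $\epsilon>0$ is small enough, \eqref{extrEq} has a torus-invariant solution in $[\ii\omega+B]$ whenever
\[
[B]\in\mathcal{B}_\epsilon, \qquad 0\leq|\gamma|<\frac{\hat s\,\lambda}{2(1-\lambda)}\,\epsilon^{-1}.
\]
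\end{thm}

We deduce it from a statement which involves neither a torus action nor any positivity of $[B]$.

\begin{thm}\label{GeneralThm}
Suppose $[\omega]$ contains an extremal metric $\omega_0$, and let $K$ be the identity component of its group of holomorphic isometries. There is a constant $c>0$ such that \eqref{extrEq} has a smooth $K$-invariant solution in $[\ii\omega+B]$ whenever
\begin{equation}\label{smallness}
(1+|\gamma|)\,\|[B]\|^2<c.
\end{equation}
\end{thm}

In the range of Theorem \ref{MainThm} the left hand side of \eqref{smallness} is $O(\epsilon)$. Both theorems are proved in Section \ref{ExistenceSec}, using the standard linear theory recalled in Section \ref{LinearSec}.

\begin{rmk}
Theorem \ref{CCThm} is the case $\gamma=0$ of Theorem \ref{MainThm}, and it also supplies the initial metric in \cite{ScarpaStoppa}. We do not reprove it. What we simplify is the passage from this metric to solutions with $B$-field.

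In \cite{ScarpaStoppa} that passage is a continuity method in $|\gamma|$. Closedness rests on pointwise inequalities for dHYM solutions, proved separately for surfaces and threefolds, on the stability of a perturbed functional on $P$, on an entropy bound, and on the a priori estimates of Chen and Cheng. None of these steps is needed here. As in \cite{ScarpaStoppa}, the threshold for $\epsilon$ is not explicit.
\end{rmk}

\begin{rmk}
The tools we use are not new. We treat holomorphic vector fields by the method of LeBrun and Simanca \cite{LeBrunSimanca}. \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada \cite[Section 4.5]{AGG} adapted it to the K\"ahler-Yang-Mills equations at weak coupling, and the slice $t=0$ of Proposition \ref{IFTProp} below is essentially the abelian case of their result. The expansion \eqref{Taylor} is a form of the large radius expansion in \cite[Proposition 7]{SchlitzerStoppa}. For a fixed metric, dHYM solutions near the large volume limit are constructed perturbatively in \cite{DMS}. Finally, \cite[Proposition 1.14]{ScarpaStoppa} uses an openness argument to obtain solutions in any dimension for some unspecified $|\gamma|>0$.

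The observation added here is that the size of the perturbation is governed by $|\gamma|\,\|[B]\|^2$ rather than by $|\gamma|$. Hence the whole range of Theorem \ref{MainThm} is a weak coupling regime.
\end{rmk}

\subsection{Large volume limit}

Set $\sigma_2(F)=\binom n2 F^2\wedge\omega^{n-2}/\omega^n$, with $\sigma_2=0$ if $n=1$. The abelian extremal K\"ahler-Yang-Mills equations of \cite{AGG}, for a K\"ahler form $\omega$ and a closed real $(1,1)$-form $F$, can be written as
\begin{equation}\label{KYM}
\Lambda_\omega F=z\in\R, \qquad s(\omega)+\hat\gamma\left(\sigma_2(F)-z\Lambda_\omega F\right)\in\mathfrak{h}_0(\omega).
\end{equation}
Our construction also gives a counterpart of \cite[Corollary 1.12]{ScarpaStoppa}, proved in Section \ref{LimitSec}.

\begin{cor}\label{LimitCor}
In the setting of Theorem \ref{GeneralThm}, suppose that $k[B_k]\to[F]$ and $k^{-2}|\gamma_k|\to\hat\gamma$ as $k\to\infty$, with $(1+\hat\gamma)\|[F]\|^2<c$. Then for large $k$ there are solutions $\ii\omega_k+B_k$ of \eqref{extrEq}, with coupling constants $\gamma_k$, such that $(\omega_k,kB_k)$ converges smoothly to a solution of \eqref{KYM}.
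\end{cor}

\begin{rmk}
Here the K\"ahler class is held fixed. If one rescales $\omega^{\C}$ by $k$, the coupling constant becomes $\gamma_k/k$, so it grows linearly, as in \cite[Section 1.4]{ScarpaStoppa}. Linear growth of $|\gamma_k|$ in the fixed class $[\omega]$ gives $\hat\gamma=0$.
\end{rmk}

\section{Linear theory}\label{LinearSec}

In this Section we fix notation and recall the standard facts behind \cite{LeBrunSimanca}. Let $\omega_0$ be extremal, with scalar curvature $s_0$, and let $K$ be as in Theorem \ref{GeneralThm}. Gradients, adjoints and $L^2$-orthogonal complements refer to $\omega_0$ unless otherwise indicated.

Fix $0<\alpha<1$, and let $C^{k,\alpha}_K$ be the H\"older space of real $K$-invariant functions. Let $\p$ be the finite-dimensional space of $K$-invariant elements of $\mathfrak{h}_0(\omega_0)$, so that $s_0\in\p$. For $h\in\p$ and $\varphi\in C^{4,\alpha}_K$ we set
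\[
\omega_\varphi=\omega_0+\ii\del\delbar\varphi, \qquad V_h=\nabla^{1,0}h, \qquad h_\varphi=h+V_h(\varphi).
\]

\begin{lemma}\label{LinearLem}
\begin{enumerate}
\item[(i)] The function $h_\varphi$ is real and $K$-invariant. If $\omega_\varphi>0$, then $\nabla^{1,0}_{\omega_\varphi}h_\varphi=V_h$.
\item[(ii)] The differential of $(\varphi,h)\mapsto s(\omega_\varphi)-h_\varphi$ at $(0,s_0)$ is an isomorphism
\[
(C^{4,\alpha}_K\cap\p^\perp)\times\p\to C^{0,\alpha}_K.
\]
\item[(iii)] The map $(\psi,b)\mapsto\Lambda_{\omega_0}\ii\del\delbar\psi-b$ is an isomorphism $(C^{4,\alpha}_K\cap\R^\perp)\times\R\to C^{2,\alpha}_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\Imm V_h$ is Hamiltonian and real holomorphic, so it lies in $\operatorname{Lie}(K)$ and annihilates $\varphi$. Thus $h_\varphi$ is real, and it is invariant because $h$ and $\varphi$ are. Since $V_h$ is holomorphic, $V_h\lrcorner\,\omega_\varphi=\ii\delbar h+\ii\delbar(V_h(\varphi))$. This proves (i).

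Let $\mathcal{D}=\delbar\nabla^{1,0}$, and let $L=\mathcal{D}^*\mathcal{D}$ be the Lichnerowicz operator. It is elliptic of order four and self-adjoint, it commutes with $K$, and $\ker L=\ker\mathcal{D}$. The linearisation of the scalar curvature is
\[
\dot\varphi\mapsto-L\dot\varphi+\overline{V}_{s_0}(\dot\varphi),
\]
see \cite[Section 4.1]{Szekelyhidi}. For real invariant $\dot\varphi$, the last term is real and equals $V_{s_0}(\dot\varphi)$, by (i). It follows that $L$ preserves real invariant functions, and that the differential in (ii) is $(\dot\varphi,\dot h)\mapsto-L\dot\varphi-\dot h$. The kernel of $L$ on real invariant functions is $\p$, so (ii) is the Fredholm alternative for $L$, restricted to these functions. Likewise, (iii) is the Fredholm alternative for the Laplacian.
\end{proof}

We identify $H^{1,1}(X,\R)$, together with its norm, with the space $\mathcal{H}$ of real $\omega_0$-harmonic $(1,1)$-forms. These forms are $K$-invariant, because $K$ is connected and acts by isometries.

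\section{Existence}\label{ExistenceSec}

In this Section we prove Theorems \ref{GeneralThm} and \ref{MainThm}.

\subsection{The rescaled equations}

We look for a $B$-field of the form $t\beta$ and a phase of the form $tb$, where the constant $b$ is one of the unknowns. Expanding in $t$, we have
\begin{equation}\label{Taylor}
Z:=e^{-\ii tb}\,\frac{(\omega+\ii t\beta)^n}{\omega^n}=1+\ii t\,(\Lambda_\omega\beta-b)+t^2E.
\end{equation}
The remainder $E$ is a linear combination of the functions $\beta^j\wedge\omega^{n-j}/\omega^n$, $0\leq j\leq n$, whose coefficients are entire functions of $(t,b)$. The point is that $\Rea Z=1+t^2\Rea E$ has no term of order $t$. Since constants belong to $\mathfrak{h}_0(\omega)$, the coupling constant enters \eqref{system} only through $a=|\gamma|t^2$.

We now regard $(t,a,\eta)\in\R\times\R\times\mathcal{H}$ as independent parameters, and consider the equations
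\begin{equation}\label{rescaled}
\begin{cases}
s(\omega)-h_\varphi-a\Rea E=0\\
\Lambda_\omega\beta-b+t\Imm E=0,
\end{cases}
\qquad \omega=\omega_\varphi,\quad\beta=\eta+\ii\del\delbar\psi,
\end{equation}
for the unknown
\[
u=(\varphi,h,\psi,b)\in(C^{4,\alpha}_K\cap\p^\perp)\times\p\times(C^{4,\alpha}_K\cap\R^\perp)\times\R.
\]

\begin{prop}\label{IFTProp}
There is $0<r<1$ such that, for $|t|,|a|,\|\eta\|\leq r$, the equations \eqref{rescaled} have a solution $u(t,a,\eta)$, depending continuously on the parameters, for which $\omega>0$, $\Rea Z>0$, and $\varphi$, $\psi$ are smooth.
\end{prop}

\begin{proof}
Let $\Phi(t,a,\eta;u)\in C^{0,\alpha}_K\times C^{2,\alpha}_K$ be the left hand side of \eqref{rescaled}, and let $u_0=(0,s_0,0,0)$. The map $\Phi$ is smooth near $(0,0,0;u_0)$. Indeed, it is polynomial in $a$, $\eta$, $h$, $\omega_0^n/\omega^n$ and the derivatives of $\varphi$, $\psi$, with coefficients which are smooth on $X$ and analytic in $(t,b)$. We have
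\[
\Phi(0,0,0;u)=\left(s(\omega_\varphi)-h_\varphi,\ \Lambda_{\omega_\varphi}\ii\del\delbar\psi-b\right).
\]
This vanishes at $u_0$. As $\psi=0$ there, its differential at $u_0$ is the direct sum of the isomorphisms (ii) and (iii) of Lemma \ref{LinearLem}. The implicit function theorem gives a continuous family of solutions $u(t,a,\eta)$ with $u(0,0,0)=u_0$. For small $r$ we have $\omega>0$ and $\Rea Z>0$. Moreover, the second equation is elliptic in $\psi$, because its linearisation in $\psi$ is $\Lambda_\omega\ii\del\delbar+O(t)$.

Smoothness follows from the usual bootstrap, using linear Schauder theory \cite[Theorem 6.17]{GT}. Suppose $\varphi,\psi\in C^{k+2,\alpha}$ with $k\geq2$, and let $g_{j\bar l}$ be the coefficients of $\omega$ in a chart. The first equation reads
\[
-g^{j\bar l}\del_j\del_{\bar l}\log\det g=h_\varphi+a\Rea E\in C^{k,\alpha},
\]
so $\log\det g\in C^{k+2,\alpha}$. Differentiating $\log\det g$ once gives a linear elliptic equation for each first derivative of $\varphi$, with coefficients and right hand side in $C^{k,\alpha}$. Hence $\varphi\in C^{k+3,\alpha}$. Differentiating the second equation once now gives an equation of the same kind for each first derivative of $\psi$, so $\psi\in C^{k+3,\alpha}$. We conclude by induction on $k$.
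\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
Take $c=r^4$. Given $|\gamma|$ and $[B]$ satisfying \eqref{smallness}, let $B_0\in\mathcal{H}$ represent $[B]$, and set
\[
t=\frac{r}{\sqrt{1+|\gamma|}},\qquad a=|\gamma|t^2,\qquad\eta=t^{-1}B_0.
\]
Then $0<t\leq r$, $0\leq a<r^2$ and $\|\eta\|<r$, so Proposition \ref{IFTProp} applies. The form $B=t\beta$ lies in the given class.

By \eqref{Taylor} and the second equation in \eqref{rescaled}, $\Imm Z=0$. Thus $Z>0$, and integrating $(\omega+\ii B)^n=e^{\ii tb}Z\,\omega^n$ shows that $e^{\ii tb}$ is the phase $e^{\ii\hat\theta}$ of \eqref{phase}. By the first equation in \eqref{rescaled} and Lemma \ref{LinearLem} (i),
\[
s(\omega)-|\gamma|\Rea Z=s(\omega)-a\Rea E-|\gamma|=h_\varphi-|\gamma|\in\mathfrak{h}_0(\omega).
\]
So $(\omega,B)$ solves \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
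Let $\omega_0$ be the cscK metric given by Theorem \ref{CCThm}; its group $K$ contains the compact torus. Put $M=\frac{\hat s\lambda}{2(1-\lambda)}$ and $C=\kappa(\|[\omega]\|+\delta)$. For $[B]\in\mathcal{B}_\epsilon$ and $|\gamma|<M\epsilon^{-1}$, we have
\[
(1+|\gamma|)\,\|[B]\|^2\leq C^2(\epsilon^2+M\epsilon).
\]
This is less than $c$ for small $\epsilon$, and Theorem \ref{GeneralThm} applies.
\end{proof}

\begin{rmk}
The same computation covers the larger range $|\gamma|\leq M\epsilon^{-2}$, for any given $M>0$ and all $\epsilon\leq1$, provided $\kappa$ is so small that $C^2(1+M)<c$.
\end{rmk}

\begin{rmk}
The $B$-fields constructed in \cite{ScarpaStoppa} are positive as forms, and this can also be arranged here. Harmonic $(1,1)$-forms have constant trace. So, after shrinking $r$, uniqueness in the implicit function theorem gives $u(0,0,\eta)=(0,s_0,0,\Lambda_{\omega_0}\eta)$.

In the situation of Theorem \ref{MainThm}, choose $t=\|[B]\|/r$ instead, with $a$ and $\eta$ defined as before. Then $\|\eta\|=r$ and $t,a=O(\epsilon)$. By uniform continuity of $u$, we get $\|B-B_0\|_{C^0}=o(\epsilon)$. Take $\delta$ so small that all harmonic forms in the closed ball of radius $\delta$ around $\omega_0$ are positive. Then $B_0$ is bounded below by a fixed positive multiple of $\epsilon\,\omega_0$, so $B>0$ for small $\epsilon$.
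\end{rmk}

\section{Large volume limit}\label{LimitSec}

In this Section we prove Corollary \ref{LimitCor}. The Schauder estimates in the proof of Proposition \ref{IFTProp} are uniform on the compact set $|t|,|a|,\|\eta\|\leq r$. By the Arzel\`a-Ascoli theorem, $u(t,a,\eta)$ is therefore continuous in the $C^\infty$ topology.

Set $\rho=r/\sqrt{1+\hat\gamma}$, $t_k=\rho/k$ and $a_k=|\gamma_k|t_k^2$, and let $\eta_k\in\mathcal{H}$ represent $t_k^{-1}[B_k]$. These parameters converge to $(0,\hat\gamma\rho^2,\eta)$, where $\eta$ represents $\rho^{-1}[F]$. We have $\hat\gamma\rho^2<r$ and $\|\eta\|<r$, so Proposition \ref{IFTProp} applies for large $k$. As in the proof of Theorem \ref{GeneralThm}, it gives solutions $\omega_k$, $B_k=t_k\beta_k$ of \eqref{extrEq}. By continuity, $(\omega_k,kB_k)$ converges smoothly to $(\omega,\rho\beta)$, where $(\omega,\beta)$ is given by $u(0,\hat\gamma\rho^2,\eta)$.

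The coefficient of $t^2$ in \eqref{Taylor} is
\[
E|_{t=0}=-\sigma_2(\beta)+b\,\Lambda_\omega\beta-\tfrac12b^2.
\]
Hence, with $F=\rho\beta$ and $z=\rho b$, the equations \eqref{rescaled} for the limit read
\[
\Lambda_\omega F=z,\qquad s(\omega)+\hat\gamma\left(\sigma_2(F)-z\Lambda_\omega F\right)=h_\varphi-\tfrac12\hat\gamma z^2\in\mathfrak{h}_0(\omega).
\]
This is \eqref{KYM}. \qed

\end{document}
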